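# Ballistic correlation waves in quenched gases of any particle number

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sudden change of the scattering length launches a correlation wave from every pair of atoms in contact. Corson and Bohn found the large-momentum form of this wave for two atoms in free space and left open the effect of collisions with other atoms. We determine that form for any finite number of atoms and any time after the quench, in free space, a finite-depth trap, or an optical lattice. The proof covers bosons and two-component fermions in one and two dimensions. It also covers two-component fermions in three dimensions, including unitarity, whenever the zero-range model is stable. The wave is undamped at leading order. It factorizes into a universal two-body wave and the initial contact amplitude, evolved with the interacting Hamiltonian of the atoms left behind. In two dimensions, the time-averaged momentum tail therefore exceeds Tan's value by the initial contact times $\ln^2(a_f/a_i)/\ln^2k$.

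## I. INTRODUCTION

A wave usually has to cross a medium before it is observed, and the crossing changes it. Fog dims a headlight, and distant thunder arrives without its high notes. The same issue arises in an ultracold gas. There the scattering length $a$ fixes a boundary condition at zero particle separation [1], and it can be switched rapidly near a Feshbach resonance [2]. The switch emits pairs of fast atoms, which must then travel through the rest of the gas.

Such quenches have been performed in two-dimensional Bose gases [3] and in resonant Bose and Fermi gases [4,5]. In equilibrium, the large-momentum content of these systems is governed by Tan's contact [6–8]. Corson and Bohn [9] showed that a quench adds a ballistic term to the two-body wave function. Relative to the contact term, it is of order $1$, $1/\ln k$, and $1/k$ in one, two, and three dimensions. They expected collisions to damp this wave in a many-body system and left that problem open.

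Many-body treatments have mostly relied on short times or on approximations. They include calibrated two-body models and variational states [10,11], short-time expansions [12], perturbation theory [13], and the virial expansion [14]. Sharell and Enss [15] recently described later times with a phenomenological damping factor. More is known for the integrable one-dimensional Bose gas. The stationary state reached from a condensate has a quartic rapidity tail [16], and Bouchoule and Dubail [17] argued that such a tail adds to the contact in the momentum distribution. That argument uses conserved rapidities, which are not available in higher dimensions or in a lattice.

Here we work with the exact $N$-body wave function and use neither integrability nor an expansion in time or coupling. The physical input is that a fast atom scatters weakly, as quantified for resonant gases by Nishida [18]. We turn this into a proof using Cook's method, in the high-velocity spirit of Enss and Weder [19]. The main difficulty is that zero-range interactions in two and three dimensions are not potentials, so the usual estimates do not apply.

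Section II defines the model and treats the case in which the interactions are switched off. Section III gives the many-body wave function after an arbitrary quench. Section IV describes the consequences for momentum distributions, and Sec. V concludes. The proofs are in the appendices.

## II. BALLISTIC WAVES

We set $\hbar=m=1$ and consider $N$ atoms in $\mathbb R^d$. They are either identical bosons, with all pairs interacting ($d=1,2$), or $N_\uparrow+N_\downarrow$ fermions, with opposite spins interacting ($d=1,2,3$). A function and its Fourier transform share a symbol, and each momentum integral includes a factor $(2\pi)^{-d}$.

Let $P=(p_1,\dots,p_N)$. For an interacting pair $\sigma=(i,j)$, put

$$k_\sigma=\frac{p_i-p_j}{2},\qquad P_\sigma=\big(K=p_i+p_j,\ (p_l)_{l\notin\sigma}\big),\qquad E=\sum_l\frac{p_l^2}{2}=k_\sigma^2+E_\sigma(P_\sigma).\tag{1}$$

A *pair amplitude* is a family $w=(w_\sigma(P_\sigma))$ with $\|w\|^2=\sum_\sigma\|w_\sigma\|^2<\infty$ and with the exchange symmetry of the gas. One component determines the others. It is a function of the pair's center of mass and of the other $N-2$ atoms. An example is $\operatorname{tr}\psi$, whose component $\operatorname{tr}_\sigma\psi$ is the restriction of $\psi$ to $x_i=x_j$.

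The external potential is $V=\sum_lv(x_l)$, with $v$ real and of the form

$$v(x)=v_0(x)+\sum_{Q\ne0}v_Qe^{iQ\cdot x}.\tag{2}$$

Here $v_0$ is bounded and vanishes at infinity, and the sum is finite. This allows a finite-depth trap and an optical lattice of any depth.

In one dimension, the Hamiltonian $H$ is defined by the quadratic form

$$h[\psi]=\langle\psi,(E+V)\psi\rangle+g\|A\psi\|^2,\qquad A\psi=\operatorname{tr}\psi,\qquad g=-2/a\in\mathbb R .\tag{3}$$

We call $q=-gA\psi$ the *contact amplitude*.

In two and three dimensions we use the standard zero-range construction [20,21]. Write

$$\psi=\phi+G_\lambda q,\qquad G_\lambda q=\frac{\sum_\sigma q_\sigma(P_\sigma)}{E+\lambda},\qquad A\psi=q,\tag{4}$$

with $\phi$ and the contact amplitude $q$ in the Sobolev spaces $H^1$ and $H^{1/2}$. Then

$$h[\psi]+\lambda\|\psi\|^2=\langle\phi,(E+\lambda)\phi\rangle+\Gamma_\lambda[q]+\langle\psi,V\psi\rangle,\tag{5}$$

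$$\Gamma_\lambda[q]=\sum_\sigma\langle q_\sigma,\gamma(E_\sigma+\lambda)q_\sigma\rangle-\sum_{\sigma\ne\tau}\int dP\,\frac{q_\tau^*q_\sigma}{E+\lambda}.\tag{6}$$

In 2D, $\gamma(z)=\ln(a^2z)/4\pi$ with $0<a<\infty$. In 3D, $\gamma(z)=(\sqrt z-1/a)/4\pi$ with $1/a\in\mathbb R$. The form $h$ does not depend on $\lambda>0$.

We need the bound

$$\Gamma_\lambda\ge c\,\gamma(\lambda)\quad\text{for some }c>0\text{ and all large }\lambda.\tag{7}$$

It always holds in 2D, where the second term of Eq. (6) is a bounded operator, uniformly for large $\lambda$ [20]. In 3D we assume stability.

**(S)** For some finite $a>0$, the form (5) is bounded below for all particle numbers up to $N_\uparrow$ and $N_\downarrow$.

Setting $V=0$ and $\phi=0$ and rescaling the momenta shows that (S) implies Eq. (7) for every $a$. Moser and Seiringer established (S) for $N+1$ and $2+2$ fermions of equal mass [22,23]. A recent preprint reports stability for all particle numbers [24]. We keep (S) as an explicit hypothesis and use nothing else from these works.

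Given Eq. (7), let $\Gamma_\lambda$ denote the Friedrichs extension. The closure of $h$ defines $H$, and for large $\lambda$,

$$(H-V+\lambda)^{-1}=(E+\lambda)^{-1}+G_\lambda\Gamma_\lambda^{-1}G_\lambda^\dagger .\tag{8}$$

In every dimension, a state in the domain $D(H)$ satisfies

$$E\,\psi(P)=[(H-V)\psi](P)+\sum_\sigma q_\sigma(P_\sigma).\tag{9}$$

The simplest quench switches the interactions off in free space. If $H_i$ is the initial Hamiltonian and $\psi_0\in D(H_i)$, Eq. (9) gives

$$\psi(P,t)=\frac1E\sum_\sigma e^{-ik_\sigma^2t}\Big[e^{-iE_\sigma t}q_\sigma(P_\sigma,0)\Big]+\frac{e^{-iEt}}{E}(H_i\psi_0)(P).\tag{10}$$

The last term is negligible at large momentum. Each remaining term describes one pair flying apart, while the bracket evolves all the slow variables. This factorization is automatic when the atoms no longer interact. We now show that it survives when they do.

## III. ARBITRARY QUENCHES

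Let the scattering length jump from $a_i$ to $a_f$ at $t=0$, and let $H$ and $h$ refer to $a_f$. We assume only that the normalized initial state lies in $D(H_i)$, meaning that its energy has finite variance before the quench.

The initial and final forms differ by a multiple of $\|A\psi\|^2$. Hence, for every $\xi$ in the form domain,

$$h[\xi,\psi_0]=\langle\xi,H_i\psi_0\rangle+\langle A\xi,w\rangle .\tag{11}$$

The pair amplitude $w$ is the source of the wave. The table gives $w$, a two-body factor $b(k)$ that depends only on $|k|$, and a scale $\mu(\Lambda)$.

| $d$ | $w$ | $b(k)$ | $\mu(\Lambda)$ |
|---|---|---|---|
| 1 | $(g_f-g_i)A\psi_0$ | $1$ | $\Lambda^{1/2}$ |
| 2 | $\frac1{2\pi}\ln(a_f/a_i)\,A\psi_0$ | $2\pi/[\ln(ka_f)-i\pi/2]$ | $\Lambda/\ln\Lambda$ |
| 3 | $\frac1{4\pi}(a_i^{-1}-a_f^{-1})A\psi_0$ | $-4\pi/(a_f^{-1}+ik)$ | $\Lambda^{1/2}$ |

An initially ideal gas in 2D or 3D is also covered. For it, Eq. (5) gives Eq. (11) with $w=-\operatorname{tr}\psi_0$.

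We evolve the source according to

$$w(t)=\exp\!\big[-i\,(K^2/4+H_{N-2})\,t\big]\,w .\tag{12}$$

Here $H_{N-2}$ is the full post-quench Hamiltonian of the other atoms, including their interactions and the external potential.

**Theorem 1.** *Assume (S) if $d=3$. Let $q(t)$ be the contact amplitude of $\psi(t)=e^{-iHt}\psi_0$. For every $t>0$,*

$$\psi(P,t)=\frac1E\sum_\sigma\Big[q_\sigma(P_\sigma,t)+b(k_\sigma)\,e^{-ik_\sigma^2t}\,w_\sigma(P_\sigma,t)\Big]+\rho(P,t),\tag{13}$$

*where, as $\Lambda\to\infty$,*

$$\Big(\int_{E>\Lambda^2}dP\,|\rho(P,t)|^2\Big)^{1/2}=o\big(\mu(\Lambda)/\Lambda^2\big).\tag{14}$$

The proof is in Appendix A. If $w\ne0$, the ballistic term has norm of exact order $\mu(\Lambda)/\Lambda^2$ on the region $E>\Lambda^2$. The theorem therefore resolves this term even in 2D and 3D, where it is smaller than the contact term.

For two atoms in free space, $q$ equals $2\psi/a$, $-2\pi\psi/\ln r$, and $4\pi r\psi$ at $r\to0$ in 1D, 2D, and 3D. With these substitutions, Eq. (13) reproduces the three formulas of Ref. [9]. The 1D formula there has an extra factor $|k|/(|k|-i/a_f)$, whose difference from 1 falls within our remainder.

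For larger $N$, the evolution (12) is unitary, so $\|w(t)\|=\|w\|$. Collisions remove no weight from the wave at leading order. All of their effect is on the slow atoms, which evolve from the state created by removing a touching pair at the instant of the quench. The pair's center of mass moves freely even in a deep lattice. This supports, at large momentum, the semiclassical picture of lattice transport in Ref. [9].

The theorem has definite limits. The limit $\Lambda\to\infty$ is taken at fixed $N$ and $t$, and we claim no uniformity in either. The remainder is controlled in mean square and without a rate, so only the leading large-$k$ form of $b$ is significant. We do not treat rings or unbounded traps, which return the wave to the cloud. We also exclude $g_f=\infty$, and three or more bosons in 3D, which require a three-body parameter. In an experiment, the momenta must stay below the inverse interaction range, and the energies below the inverse switching time.

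## IV. MOMENTUM TAILS

Let $n(k,t)$ be the one-body momentum distribution, summed over spin and normalized to $N$. Define

$$N_>(\Lambda,t)=\int_{|k|>\Lambda}dk\,n(k,t),\qquad \mathcal C(t)=2\|q(t)\|^2,\qquad \mathcal B=2\|w\|^2 .\tag{15}$$

The quantity $\mathcal C(t)$ is the instantaneous contact, summed over spin. An overbar denotes a time average with a fixed smooth weight of compact support in $t>0$. The window may be arbitrarily short.

**Theorem 2.** *Under the assumptions of Theorem 1, for every $t>0$,*

$$N_>(\Lambda,t)=\frac{\mathcal C(t)+\mathcal B+o(1)}{3\pi\Lambda^3}\qquad(1\mathrm D),\tag{16}$$

$$N_>(\Lambda,t)=[\mathcal C(t)+o(1)]\int_{|k|>\Lambda}\frac{dk}{k^4}\qquad(2\mathrm D,\ 3\mathrm D).\tag{17}$$

*In two dimensions, moreover,*

$$\overline{N_>}(\Lambda)=\frac1{4\pi\Lambda^2}\left[\,\overline{\mathcal C}+\frac{4\pi^2\mathcal B+o(1)}{\ln^2\Lambda}\right].\tag{18}$$

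The proof is in Appendix B. For 1D bosons with field operator $\hat\Psi$,

$$\mathcal B=(g_f-g_i)^2\int dx\,\langle\hat\Psi^{\dagger2}\hat\Psi^2\rangle_{t=0}.$$

For a uniform condensate of density $n$, this expression gives $g_f^2n^2$ per unit length, the coefficient of the rapidity tail in Ref. [16]. Equation (16) thus has the additive form proposed in Ref. [17], and it holds even when the potential breaks integrability.

In 2D, Tan's relation holds in the limit, but the limit is approached only logarithmically. For finite $a_i$, Eq. (18) is the integrated version of

$$k^4\,\overline{n}(k)\simeq\overline{\mathcal C}+\mathcal C(0)\,\frac{\ln^2(a_f/a_i)}{\ln^2k}.\tag{19}$$

The correction depends on the contact *before* the quench and not on the observation time. The same logarithmic factor occurs in the equilibrium radio-frequency tail found by Langmack *et al.* [25].

In 3D, the ballistic term taken alone carries a tail $\mathcal C(0)(a_f^{-1}-a_i^{-1})^2/k^6$, by Eq. (B2). Corrections to the contact term enter $n(k)$ at that same order, and we do not determine their sum.

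The wave appears at a lower order through interference. Fix a pair $\sigma$ and a bounded set $\Omega$ of values of $P_\sigma$. Let $n_\Omega(k,t)=\int_\Omega dP_\sigma|\psi|^2$ be the resulting distribution of $k=k_\sigma$. Appendix B shows that in every dimension

$$n_\Omega(k,t)=k^{-4}\big\|q_\sigma(t)+b(k)e^{-ik^2t}w_\sigma(t)\big\|^2_{L^2(\Omega)}+\varepsilon(k),\tag{20}$$

with $\int_{|k|>\Lambda}|\varepsilon|=o\big(\int_{|k|>\Lambda}|b|k^{-4}\big)$. In 3D the cross term is the oscillating $k^{-5}$ contribution known from two-body models [9,10]. Its exact many-body amplitude is set by the two-time overlap $\langle q_\sigma(t),w_\sigma(t)\rangle_{L^2(\Omega)}$. The fringes can therefore fade although the wave keeps its norm, because the slow atoms may record whether the pair left at $t=0$.

## V. CONCLUSION

We have extended the large-momentum solution of the interaction quench from two atoms in free space to any finite number of atoms in a trap or lattice, at all times. The fast pair decouples from the gas, and the remaining atoms evolve with their own interacting Hamiltonian. This fixes the excess over Tan's tail in 1D, the logarithmic correction in 2D, and the amplitude of the interference fringes in all three dimensions.

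Any collisional damping in a finite cloud is thus a subleading effect at large momentum. Its size, and the behavior when the thermodynamic limit is taken first, remain open.

## APPENDIX A: MANY-BODY SOLUTION

We split the state into energy shells. A shell at energy $\Lambda^2$ is emitted in a time of order $\Lambda^{-2}$, during which only the emitting pair matters. We show that it then escapes without scattering, and finally we sum the shells.

The symbol $\lesssim$ hides constants independent of $\Lambda$ and $\lambda$, and $\mu$ means $\mu(\Lambda)$.

### 1. Preliminaries

For even $u(k)$, write $u\otimes w=\sum_\sigma u(k_\sigma)w_\sigma(P_\sigma)$. Then $\|u\otimes w\|\lesssim\|u\|\|w\|$. Call a pair amplitude *slow* if it is supported in $|P_\sigma|\le R$ for some $R$. Slow amplitudes are dense.

A pair $\tau\ne\sigma$ contains an atom whose momentum is an entry of $P_\sigma$. This gives a kinematic fact that we use repeatedly.

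**(K)** If $|P_\sigma|\le R$ and $\tau\neq\sigma$, then at fixed $P_\tau$ the momentum $k_\tau$ lies in a ball of radius $R$. If also $|P_\tau|\le R$, then $E\lesssim R^2$.

Suppose $u$ is supported in $|k|\ge c\Lambda$. For slow $w$ and large $\Lambda$, the terms of $u\otimes w$ have disjoint supports. By density, for every fixed $w$,

$$\|u\otimes w\|=\|u\|\,(\|w\|+o(1)).\tag{A1}$$

Direct integration gives $\|G_\lambda\|\lesssim\lambda^{d/4-1}$. In 2D and 3D put $M_\lambda=\Gamma_\lambda^{-1}$. In 1D put $\gamma=1$ and $M_\lambda=(1+g\operatorname{tr}G_\lambda)^{-1}$, noting that $\|\operatorname{tr}G_\lambda\|\lesssim\lambda^{-1/2}$. Equations (7)–(9) then give, for $\psi\in D(H)$,

$$A\psi=M_\lambda G_\lambda^\dagger(H-V+\lambda)\psi,\qquad\|M_\lambda\|\lesssim1/\gamma(\lambda).\tag{A2}$$

Since $\mu$ is comparable to $\Lambda^{d/2}/\gamma(\Lambda^2)$, it follows that

$$\|A\psi\|\lesssim\mu\Lambda^{-2}\|(H+\Lambda^2)\psi\|.\tag{A3}$$

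Define $F(H)A^\dagger$ as the adjoint of $A\bar F(H)$. For large $\Lambda$, Eq. (A3) implies

$$\|F(H/\Lambda^2)A^\dagger\|\lesssim\mu\sup_{x\ge-1/2}|(1+x)F(x)|.\tag{A4}$$

We also need

$$\gamma(\lambda)M_\lambda w\to w\qquad(\lambda\to\infty)\tag{A5}$$

for every $w$. This is immediate in 1D. In 2D and 3D, first take $w$ slow. The off-diagonal terms of $\Gamma_\lambda w$ are $-\int dk_\tau\,w_\sigma/(E+\lambda)$. By (K) and the Cauchy–Schwarz inequality, their norms are $O(\lambda^{d/4-1})$. Thus $w\in D(\Gamma_\lambda)$ and $\Gamma_\lambda w/\gamma(\lambda)\to w$. The uniform bound in Eq. (A2) gives Eq. (A5) for slow $w$, and then for all $w$ by density.

### 2. Emission

**Lemma 1.** *For continuous $F$ of compact support,*

$$F(H/\Lambda^2)A^\dagger w=u_F\otimes w+o(\mu).\tag{A6}$$

*In 1D and 2D, $u_F(k)=F(k^2/\Lambda^2)/\gamma(\Lambda^2)$. In 3D, $u_F$ is given in position space by the ordinary integral*

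$$u_F(r)=\frac2{\pi r}\int_0^\infty F(k^2/\Lambda^2)\cos(kr)\,dk .\tag{A7}$$

*Proof.* First take $F(x)=(x+z)^{-1}$ with $z\ge1$, and set $\lambda=z\Lambda^2$. By Eqs. (A2) and (A5),

$$\Lambda^2(H+\lambda)^{-1}A^\dagger w=\Lambda^2\big[1-(H+\lambda)^{-1}V\big]G_\lambda M_\lambda w=\frac{\Lambda^2}{\gamma(\lambda)(k^2+\lambda)}\otimes w+o(\mu).$$

In the last step we dropped $E_\sigma$ from the denominator. This is valid for slow $w$, and hence for all $w$ by density.

In 1D and 2D, $\gamma(z\Lambda^2)/\gamma(\Lambda^2)\to1$, which gives Eq. (A6). In 3D, replace $\gamma(\lambda)$ by $\sqrt\lambda/4\pi$. The two-body factor becomes $\Lambda^2e^{-\sqrt\lambda r}/(\sqrt\lambda\,r)$, which equals Eq. (A7).

Both $F(H/\Lambda^2)A^\dagger w$ and $u_F\otimes w$ obey the bound (A4). For the functions just treated, the span of $(1+x)F$ contains every $(x+z)^{-1}$ with $z>1$. By the Stone–Weierstrass theorem, these span a dense subspace of the continuous functions on $[-1/2,\infty)$ that vanish at infinity. The lemma follows. ∎

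### 3. Propagation

Label one interacting pair $(1,2)$. Put $e=(p_1^2+p_2^2)/2$ and $v_{12}=v(x_1)+v(x_2)$. Appendix C proves the following identity for Schwartz $f(x_1,x_2)$, $\Phi\in D(H_{N-2})$, and $\psi\in D(H)$ with contact amplitude $q$:

$$\langle f\Phi,H\psi\rangle=\langle(e+v_{12}+H_{N-2})f\Phi,\psi\rangle-\sum_{\tau\cap\{1,2\}\ne\emptyset}\langle\operatorname{tr}_\tau(f\Phi),q_\tau\rangle .\tag{A8}$$

The product $f\Phi$ is not symmetrized.

**Lemma 2.** *For $F\in C_c^\infty(0,\infty)$ and $t>0$,*

$$e^{-iHt}F(H/\Lambda^2)A^\dagger w=\big[F(k^2/\Lambda^2)\,b(k)\,e^{-ik^2t}\big]\otimes w(t)+o(\mu),\tag{A9}$$

$$\|Ae^{-iHt}F(H/\Lambda^2)A^\dagger w\|=o(\mu^2).\tag{A10}$$

*Proof.* The two explicit terms in Eq. (A9) are linear in $w$ and of size $O(\mu\|w\|)$. We may therefore take $\|w\|=1$ and $w_{12}=\chi\Phi$, with $\chi(K)\in C_c^\infty$ and $\Phi\in D(H_{N-2})$. Write $w_{12}(s)=\chi_s\Phi_s$.

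On the support of $F$, replace $b$ by its leading form, which is $1$, $1/\gamma(\Lambda^2)$, or $4\pi i/k$ for $d=1,2,3$. The bracket in Eq. (A9) at time $s$ becomes $\nu u_s$, where $\nu$ is comparable to $\mu$ and

$$u_s(k)=\Lambda^{-d/2}y(k/\Lambda)e^{-ik^2s}.$$

The profile $y\in C_c^\infty(\mathbb R^d\setminus0)$ is radial, normalized, and independent of $\Lambda$. Define

$$Z_s=\nu^{-1}e^{-iHs}F(H/\Lambda^2)A^\dagger w,\qquad Y_s=u_s\otimes w(s).$$

We must show that $\|Z_t-Y_t\|\to0$.

*Early times.* Fix $T>1$ and put $s_0=T/\Lambda^2$. Apply Lemma 1 to $F(x)e^{-iTx}$, and note that $w(s_0)\to w$. In 1D and 2D this gives $\|Z_{s_0}-Y_{s_0}\|\to0$.

In 3D, $\nu u_{s_0}(r)$ is given by Eq. (A7) with $\cos kr$ replaced by $i\sin kr$. The difference between the two is

$$\frac2{\pi r}\int_0^\infty F(k^2/\Lambda^2)\,e^{-i(k^2s_0+kr)}\,dk .$$

One integration by parts bounds this by a constant times $\Lambda/[r(T+\Lambda r)]$. Its norm is thus $O(\sqrt{\Lambda/T})$. In all dimensions,

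$$\limsup_{\Lambda\to\infty}\|Z_{s_0}-Y_{s_0}\|\lesssim T^{-1/2}.\tag{A11}$$

The norm $\|Z_s\|$ is independent of $s$ and $T$. Equations (A1) and (A11) therefore give $\|Z_s\|\to1$.

*Later times.* Let $r=x_1-x_2$ and $X=(x_1+x_2)/2$. The function $f_s=u_s(r)\chi_s(X)$ satisfies $i\partial_sf_s=ef_s$. By symmetry, $\langle Y_s,Z_s\rangle$ equals $\langle f_s\Phi_s,Z_s\rangle$ times the number of interacting pairs. Equation (A8) gives

$$\frac{d}{ds}\langle f_s\Phi_s,Z_s\rangle=-i\langle v_{12}f_s\Phi_s,Z_s\rangle+i\sum_{\tau\cap\{1,2\}\ne\emptyset}\langle\operatorname{tr}_\tau(f_s\Phi_s),q_\tau[Z_s]\rangle .\tag{A12}$$

The contact amplitude $q[Z_s]$ has norm $O(\mu)$ by Eq. (A3).

The free dispersive estimate and two integrations by parts give, for some $c>0$,

$$|u_s(r)|\lesssim(\Lambda s)^{-d/2}\ \ \text{for all }r,\qquad|u_s(r)|\lesssim\Lambda^{d/2}(\Lambda^2s)^{-2}\ \ \text{for }|r|\le c\Lambda s.\tag{A13}$$

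*Collision terms.* For $\tau=(1,2)$, the restriction has norm $\lesssim|u_s(0)|$. For a pair $\tau$ that contains an atom $l>2$,

$$\|\operatorname{tr}_\tau(f_s\Phi_s)\|^2=\int dr\,|u_s(r)|^2W_s(r),\qquad W_s(r)=\int dX\,|\chi_s(X)|^2\,n_l(X\pm r/2,s),$$

where $n_l$ is the position density of atom $l$ in $\Phi_s$.

The function $W_s$ is uniformly bounded because $\chi_s$ is. It is also continuous in $s$ as an element of $L^1$. Hence

$$\omega(R)=\sup_{0\le s\le t}\int_{|r|>R}dr\,W_s(r)\to0\qquad(R\to\infty).$$

Splitting the $r$ integral at $|r|=c\Lambda s$ shows that every restriction in Eq. (A12) obeys

$$\|\operatorname{tr}_\tau(f_s\Phi_s)\|\lesssim\Lambda^{d/2}(\Lambda^2s)^{-2}+\min\big\{1,(\Lambda s)^{-d/2}\omega(c\Lambda s)^{1/2}\big\}.$$

The integral of the collision terms over $[s_0,t]$ is therefore at most a constant times

$$\frac{\mu\Lambda^{d/2-2}}{T}+\frac\mu\Lambda\int_0^{\Lambda t}dz\,\min\big\{1,z^{-d/2}\omega(cz)^{1/2}\big\}.\tag{A14}$$

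The first term is $O(1/T)$. The integral is $o(\Lambda^{1/2})$ in 1D, $o(\ln\Lambda)$ in 2D, and $O(1)$ in 3D. Its prefactor is $\Lambda^{-1/2}$, $1/\ln\Lambda$, and $\Lambda^{-1/2}$, respectively. The second term thus tends to zero in each dimension.

*Trap term.* By Eq. (A13), for any $R$,

$$\|v_0(x_1)f_s\|^2\lesssim R^d(\Lambda s)^{-d}+\sup_{|x|>R}|v_0(x)|^2 .$$

The left side is bounded and tends to zero for each $s>0$. The trap term therefore integrates to $o(1)$ by dominated convergence. The same holds for atom 2.

*Lattice terms.* We must show that

$$I=\int_{s_0}^tds\,\langle e^{iQ\cdot x_1}f_s\Phi_s,Z_s\rangle\to0 .$$

With $Z_s$ held fixed, $|I|\lesssim\|y\|$. It suffices to treat smooth profiles $y$, not necessarily radial, whose compact support avoids the plane $Q\cdot k=0$.

For such a profile, $D=Q\cdot p_1+Q^2/2$ satisfies $|D|\gtrsim\Lambda$ on the support of $f_s$. Put $\zeta_s=e^{iQ\cdot x_1}D^{-1}f_s$. Then

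$$(e-i\partial_s)\zeta_s=e^{iQ\cdot x_1}f_s,\qquad\|\zeta_s\|\lesssim1/\Lambda .$$

Differentiating $\langle\zeta_s\Phi_s,Z_s\rangle$ with Eq. (A8) yields

$$|I|\lesssim\Lambda^{-1}+\mu\sum_\tau\int_{s_0}^tds\,\|\operatorname{tr}_\tau(\zeta_s\Phi_s)\| .$$

The total momentum of $\zeta_s$ is bounded, so $\sup_{x_1}\int dx_2|\zeta_s|^2\lesssim\|\zeta_s\|^2$, and likewise with $1\leftrightarrow2$. The restrictions with $\tau\ne(1,2)$ are therefore $O(1/\Lambda)$. For $\tau=(1,2)$, integration by parts in $k$ gives $O(\Lambda^{d/2-1}(\Lambda^2s)^{-2})$. Hence $I=O(\mu/\Lambda)\to0$.

Combining these bounds with Eq. (A11) gives $\limsup|\langle Y_t,Z_t\rangle-1|\lesssim T^{-1/2}$. Since $T$ is arbitrary and both norms tend to 1, Eq. (A9) follows.

To prove Eq. (A10), use Eq. (A2) with $\lambda=\Lambda^2$ and apply Eq. (A9) to $(1+x)F(x)$. It remains to show that

$$\|G_{\Lambda^2}^\dagger(u_t\otimes w')\|=o(\Lambda^{d/2-2})$$

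for each fixed $w'$, and by density we may take $w'$ slow. The $\tau$ component is $\sum_\sigma\int dk_\tau\,u_t(k_\sigma)w'_\sigma/(E+\Lambda^2)$. Terms with $\sigma\ne\tau$ are $O(\Lambda^{-2})$ by (K). The term $\sigma=\tau$ is $w'_\tau$ times

$$\Lambda^{d/2-2}\int d\kappa\,\frac{y(\kappa)e^{-i\kappa^2\Lambda^2t}}{\kappa^2+1+E_\tau/\Lambda^2}.$$

Integration by parts shows that this integral tends to zero uniformly in $P_\tau$. ∎

### 4. Proof of Theorem 1

Choose a smooth decreasing function $\theta$ equal to 1 for $x\le1$ and to 0 for $x\ge4$. Put $\Lambda_j=2^j$ and $\mu_j=\mu(\Lambda_j)$. For a large fixed $j_0$, define

$$F_{j_0}(x)=\theta(x/\Lambda_{j_0}^2),\qquad F_j(x)=\theta(x/\Lambda_j^2)-\theta(4x/\Lambda_j^2)\quad(j>j_0).$$

Let $\psi_j=F_j(H)\psi(t)$. The sum of the $\psi_j$ converges to $\psi(t)$ in the form norm, so their contact amplitudes sum to $q(t)$.

Equation (11) gives $H\psi_j=e^{-iHt}F_j(H)(H_i\psi_0+A^\dagger w)$. By Eqs. (A3) and (A4), uniformly in $t$,

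$$\|H\psi_j\|\lesssim\mu_j,\qquad\|\psi_j\|\lesssim\mu_j/\Lambda_j^2,\qquad\|A\psi_j\|\lesssim\mu_j^2/\Lambda_j^2.\tag{A15}$$

The contribution of $H_i\psi_0$ to each bound is smaller by a factor $1/\mu_j$. At fixed $t>0$, Lemma 2 therefore gives, as $j\to\infty$,

$$H\psi_j=\big[F_j(k^2)\,b\,e^{-ik^2t}\big]\otimes w(t)+o(\mu_j),\qquad\|A\psi_j\|=o(\mu_j^2/\Lambda_j^2).\tag{A16}$$

Define the linear map $\mathcal R\psi=1_{E>\Lambda^2}\big(\psi-E^{-1}\sum_\sigma q_\sigma\big)$. By Eq. (9) and the bound on $G_\lambda$,

$$\mathcal R\psi_j=1_{E>\Lambda^2}E^{-1}(H-V)\psi_j,\qquad\|\mathcal R\psi_j\|\lesssim\|\psi_j\|+\Lambda^{d/2-2}\|A\psi_j\|.\tag{A17}$$

Fix $L>1$ and choose $J$ with $L\Lambda\le\Lambda_J<2L\Lambda$.

For $j\le J$, use the identity in Eq. (A17). Since the $\mu_j$ grow geometrically, the errors in Eq. (A16) sum to $o(\mu)$. Thus

$$\sum_{j\le J}\mathcal R\psi_j=1_{E>\Lambda^2}E^{-1}\big[\theta(k^2/\Lambda_J^2)\,b\,e^{-ik^2t}\big]\otimes w(t)+o(\mu/\Lambda^2).$$

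Removing the factor $\theta$ costs at most a constant times $\|1_{|k|>L\Lambda}\,b/k^2\|\lesssim\mu/(L\Lambda^2)$.

For $j>J$, use the inequality in Eq. (A17). The norms $\|\psi_j\|$ sum to $O(\mu/L\Lambda^2)$. The sum $\sum_{j>J}\mu_j^2/\Lambda_j^2$ is $O(1/\Lambda)$ in 1D and 3D, and $O(1/\ln\Lambda)$ in 2D. In every dimension, Eq. (A16) then gives

$$\Lambda^{d/2-2}\sum_{j>J}\|A\psi_j\|=o(\mu/\Lambda^2).$$

Altogether, $\limsup\,\Lambda^2\mu^{-1}\|1_{E>\Lambda^2}\rho\|\lesssim1/L$. Letting $L\to\infty$ proves the theorem. ∎

The same sums, with Eq. (A15) in place of Eq. (A16), show that $\|\mathcal R\psi(t)\|\lesssim\mu/\Lambda^2$ uniformly in $t$.

## APPENDIX B: MOMENTUM DISTRIBUTIONS

### 1. Fixed time

Let $\Pi(P)$ count the atoms with $|p_l|>\Lambda$. Then $N_>=\langle\psi,\Pi\psi\rangle$, and $\Pi$ vanishes unless $E>\Lambda^2/2$. On that region write $\psi=\psi^c+\psi^r$, with $\psi^c=E^{-1}\sum_\sigma q_\sigma$. By Theorem 1, $\psi^r$ equals the ballistic term up to $o(\mu/\Lambda^2)$.

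The contact and ballistic terms have norms $\lesssim\Lambda^{d/2-2}\|q\|$ and $\lesssim\mu\Lambda^{-2}\|w\|$ there. To find their leading contributions, we may therefore take $q(t)$ and $w(t)$ slow. Different pairs then have disjoint supports by (K). On the support of pair $\sigma$, we have $E=k_\sigma^2+O(1)$, and $\Pi=2\cdot1_{|k_\sigma|>\Lambda}$ outside a shell of bounded width. Hence

$$\langle\psi^c,\Pi\psi^c\rangle=[\mathcal C(t)+o(1)]\int_{|k|>\Lambda}dk\,k^{-4},\tag{B1}$$

$$\langle\psi^r,\Pi\psi^r\rangle=[\mathcal B+o(1)]\int_{|k|>\Lambda}dk\,|b|^2k^{-4}.\tag{B2}$$

In 2D and 3D, $b\to0$, and the Cauchy–Schwarz inequality gives Eq. (17). In 1D, the cross term is, up to $o(\Lambda^{-3})$, proportional to $\int_{|k|>\Lambda}dk\,e^{-ik^2t}k^{-4}=O(\Lambda^{-5})$. This gives Eq. (16).

For Eq. (20), restrict Eq. (13) to $P_\sigma\in\Omega$ and $|k_\sigma|>\Lambda$. The terms with $\tau\ne\sigma$ have norm $O(\Lambda^{-2})$ by (K), since $|b|^2$ has uniformly bounded integrals over balls of fixed radius. Replacing $E$ by $k_\sigma^2$ costs $O(\Lambda^{d/2-4})$. Both errors are $o(\mu/\Lambda^2)$, while the main term has norm $O(\Lambda^{d/2-2})$. Squaring gives an integrated error $o(\mu\Lambda^{d/2-4})$, as claimed.

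### 2. The logarithmic term in two dimensions

The uniform bound on $\mathcal R\psi(t)$ allows us to average Eq. (B2) by dominated convergence. This produces the second term of Eq. (18). It remains to control the cross term and the contact term to accuracy $o(\Lambda^{-2}\ln^{-2}\Lambda)$.

Let $\mathsf P_j$ be the spectral projector of $H$ on the support of $F_j$. For $|j-l|\ge3$, any $n$, and any operator $O$ with $\mathsf P_jO\mathsf P_l$ bounded,

$$\big|\overline{\langle\psi_j,O\psi_l\rangle}\big|\le C_n2^{-n\max(j,l)}\|\mathsf P_jO\mathsf P_l\|.\tag{B3}$$

To see this, note that the matrix element contains only frequencies of magnitude $\gtrsim4^{\max(j,l)}$. We may therefore remove the lower frequencies from the averaging weight with a smooth filter. The weight is a Schwartz function, so what remains has $L^1$ norm $O(2^{-n\max(j,l)})$.

*Cross term.* Equations (A15) and (A17) give

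$$\|\Pi^{1/2}\psi_j^c\|\lesssim\frac1{\Lambda j^2},\qquad\|\Pi^{1/2}\psi_l^r\|\lesssim\min\Big\{\frac{2^l}{l\Lambda^2},\ \frac{2^{-l}}l+\frac1{\Lambda l^2}\Big\}.$$

For the terms with $|j-l|\le2$, use the first entry when $2^l\le\Lambda$ and the second otherwise. Their sum is $O(\Lambda^{-2}\ln^{-3}\Lambda)$.

For the other terms, the operator norm in Eq. (B3) is $\lesssim\mu_j\Lambda_l^2/\Lambda^3$. Their averages sum to $O(\Lambda^{-3})$. The averaged cross term is therefore negligible.

*Contact term.* Let $q_j=A\psi_j$ and $\ell=\ln(2+E_\sigma)$. Use Eq. (A2) with $\lambda=\Lambda_j^2$. Since the off-diagonal part of $\Gamma_\lambda$ is bounded, we obtain $\|\ell A\mathsf P_j\|\lesssim\Lambda_j$. Thus $\|\ell q_j\|\lesssim1/j$. Equation (B3), the convergence of $\sum j^{-2}$, and Fatou's lemma now give

$$\overline{\|\ell q\|^2}<\infty .\tag{B4}$$

Split $q=q^<+q^>$ at $|P_\sigma|=\sqrt\Lambda$. By Eq. (B4), $\overline{\|q^>\|^2}=o(\ln^{-2}\Lambda)$. There are three contributions to $\langle\psi^c,\Pi\psi^c\rangle$.

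- The part quadratic in $q^<$ is computed as in Eq. (B1). It equals $2\|q^<\|^2[1+O(\Lambda^{-1/2})]/(4\pi\Lambda^2)$.
- The part quadratic in $q^>$ is $O(\Lambda^{-2}\|q^>\|^2)$.
- The mixed part vanishes for equal pairs. For different pairs, (K) bounds the norm of $q_\tau^>/E$ on $\{|P_\sigma|\le\sqrt\Lambda,\ E>\Lambda^2/2\}$ by $O(\Lambda^{-3/2})$. The mixed part is therefore $O(\Lambda^{-5/2})$.

Since $\|q^<\|^2=\|q\|^2-\|q^>\|^2$, the averaged contact term is $[\overline{\mathcal C}+o(\ln^{-2}\Lambda)]/(4\pi\Lambda^2)$. This proves Eq. (18). ∎

## APPENDIX C: REMOVING A PAIR

We prove Eq. (A8). The potential contributes equally to both sides, so we set $V=0$.

Let $f$ be a Schwartz function of $n=1$ or $2$ chosen atoms, and let $e$ be their kinetic energy. Primes refer to the remaining atoms, so $E=e+E'$. Write $(f|\psi)$ for the partial inner product over the chosen atoms. Call a pair *external* if it contains a chosen atom and *internal* otherwise. For external $\tau$, the restriction only evaluates $f$, so $\|\operatorname{tr}_\tau(f\Phi)\|\le C_f\|\Phi\|$.

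We first show that

$$h[f\Phi,\psi]=h'[\Phi,(f|\psi)]+\langle ef\,\Phi,\psi\rangle-\sum_{\tau\ \mathrm{ext}}\langle\operatorname{tr}_\tau(f\Phi),q_\tau\rangle .\tag{C1}$$

The expressions (3) and (5) make sense for unsymmetrized functions and are permutation invariant. We may thus replace $f\Phi$ on the left by its projection onto the physical symmetry. In 1D, Eq. (C1) is an integration by parts.

In 2D and 3D, take $\psi$ and $\Phi=\phi'+G'_\lambda q'$ of the form (4). Then $f\Phi$ has that form too. Its contact amplitudes are $fq'_\sigma$ on internal pairs, and its regular part is $f\phi'+e(E+\lambda)^{-1}fG'_\lambda q'$.

Split $\psi=\psi_I+\psi_O$, where $\psi_O=\sum_{\tau\,\mathrm{ext}}q_\tau/(E+\lambda)$. Only internal amplitudes occur in $f\Phi$ and $\psi_I$. At fixed momenta of the chosen atoms, Eq. (5) is then the primed form with $\lambda$ replaced by $\lambda+e$. Since that form is independent of $\lambda$, integration over those momenta gives

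$$h[f\Phi,\psi_I]=h'[\Phi,(f|\psi_I)]+\langle ef\,\Phi,\psi_I\rangle .\tag{C2}$$

For the other part,

$$(E'+\lambda)(f|\psi_O)=\sum_{\tau\,\mathrm{ext}}(f|q_\tau)-(ef|\psi_O).$$

The right side is square integrable by the bound on $\operatorname{tr}_\tau(f\Phi)$. Hence $(f|\psi_O)$ lies in $H^2$ and has no contact amplitude. It follows that

$$(h'+\lambda)[\Phi,(f|\psi_O)]=\sum_{\tau\,\mathrm{ext}}\langle\operatorname{tr}_\tau(f\phi'),q_\tau\rangle-\langle ef\phi',\psi_O\rangle .$$

In the $N$-body form only the off-diagonal term of Eq. (6) contributes. Using $\sum_\sigma q'_\sigma=(E+\lambda-e)G'_\lambda q'$, we find

$$(h+\lambda)[f\Phi,\psi_O]=-\sum_{\tau\,\mathrm{ext}}\langle\operatorname{tr}_\tau(fG'_\lambda q'),q_\tau\rangle+\langle efG'_\lambda q',\psi_O\rangle .$$

Subtracting the last two equations and adding Eq. (C2) proves Eq. (C1).

It remains to extend Eq. (C1) to the closed forms. Choose $\lambda$ so that $\|\psi\|_h^2=(h+\lambda)[\psi]$ dominates $\|\psi\|^2+\|A\psi\|^2$ for all the particle numbers involved. Take $n=1$, and let $\hat c$ annihilate an atom in the orbital $f$. The calculation above shows that $\hat c$ and $\hat c^\dagger$ preserve the form (4), and that

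$$(h+\lambda)[\hat c^\dagger\Phi,\psi]=(h'+\lambda)[\Phi,\hat c\psi]+O(\|\Phi\|\,\|\psi\|_h).\tag{C3}$$

We show that both operators are bounded in $\|\cdot\|_h$, by induction on the number of atoms of the species concerned. Put $\psi=\hat c^\dagger\Phi$ and use $\hat c\hat c^\dagger=\|f\|^2\pm\hat c^\dagger\hat c$. The last term vanishes in the first step of the induction and is bounded by the induction hypothesis afterward. Thus

$$\|\hat c^\dagger\Phi\|_h^2\lesssim\|\Phi\|_h^2+\|\Phi\|\,\|\hat c^\dagger\Phi\|_h ,$$

so $\hat c^\dagger$ is bounded. Putting $\Phi=\hat c\psi$ in Eq. (C3) then gives $\|\hat c\psi\|_h^2\lesssim\|\hat c\psi\|_h\|\psi\|_h$, so $\hat c$ is bounded.

The constants are uniform for $\|f\|_{H^2}\le1$, since this norm controls $\|f\|_\infty$ for $d\le3$. A two-particle Schwartz function expands in products of Hermite functions with rapidly decreasing coefficients. Adding or removing a pair in such a state is therefore bounded between the form domains as well.

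Equation (C1) with $n=2$ now extends by continuity to the full form domains. For $\psi\in D(H)$ and $\Phi\in D(H_{N-2})$, it is Eq. (A8). ∎
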